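\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ga}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\FF}{{\bf F}}
\newcommand{\GG}{{\bf G}}
\newcommand{\E}{{\sf E}}
\newcommand{\h}{{\cal H}}
\newcommand{\eee}{{\cal E}}
\newcommand{\cc}{{\cal C}}

\title{\bf Modular statistics that determine\\ a sparse random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the size at which subgraph counts modulo $q$ come to determine a random graph. Let $p=n^{-\ga+o(1)}\le 1/2$ with $0\le\ga<1$, and put $\kappa=\frac{2-\ga}{1-\ga}\frac{\log n}{\log\log n}$. With high probability $G_{n,p}$ is determined by its numbers of vertices and edges and the residues of its counts of connected graphs with at most $(1+o(1))\kappa$ edges and $(\ga+o(1))\kappa$ vertices. Neither constant can be lowered, even if the counts are known exactly. For fixed $p$ we also find the sharp point at which the joint equidistribution theorem of Kolaitis and Kopparty breaks down.
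\end{abstract}

\section{Introduction}

Let $N(G,H)$ denote the number of subgraphs of $G$ isomorphic to $H$, and $v_H$, $e_H$ the numbers of vertices and edges of $H$. Throughout, $q>1$ is a fixed integer, connected graphs have at least one edge, and ``w.h.p.'' means with probability tending to 1 as $n\to\infty$.

Our starting point is the following theorem, proved for constant $p$ by Kolaitis and Kopparty \cite{kk} and in general by DeMarco, Kahn and Redlich \cite{dkr}.

\begin{theorem}\label{Told}
Let $G_1,\ldots,G_k$ be fixed, pairwise nonisomorphic connected graphs, and let $p=p(n)\le1/2$ be such that $G_{n,p}$ w.h.p.\ contains each of them. Then the vector $(N(G_{n,p},G_i)\bmod q)_{i\le k}$ is $o(1)$-close to uniform on $\ZZ_q^k$.
\end{theorem}
\noindent
(Closeness of distributions always refers to variation distance.)

So the residues of small subgraph counts look like noise. They nonetheless carry real information: for constant $p$ and prime $q$, boundedly many of them decide w.h.p.\ any given first order sentence with mod $q$ quantifiers \cite{kk}, and whether they do so for small $p$ is the question with which \cite{dkr} ends. Here we let the counted graphs grow, and ask when their residues decide \emph{every} property of $G_{n,p}$, that is, when they determine the graph. We give a sharp answer at every density $n^{-\ga}$ with $0\le \ga<1$. Set
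\[
\ell=\frac{\log n}{\log\log n},\qquad \kappa=\frac{2-\ga}{1-\ga}\,\ell .
\]

\begin{theorem}\label{MT}
Fix $\ga\in[0,1)$ and $\eps\in(0,1)$, let $p=n^{-\ga+o(1)}\le 1/2$, and let $\GG=G_{n,p}$. Then w.h.p.\ the following hold.

\smallskip\noindent
{\rm (a)} If $G'$ has $n$ vertices and at most $e_\GG$ edges, and
\[
N(G',H)\equiv N(\GG,H)\pmod q
\]
for all connected $H$ with $e_H\le(1+\eps)\kappa$ and $v_H\le(\ga+\eps)\kappa$, then $G'\cong\GG$.

\smallskip\noindent
{\rm (b)} There is a $G'\not\cong\GG$, with $n$ vertices and $e_\GG$ edges, such that $N(G',H)=N(\GG,H)$ for all $H$ with $e_H\le(1-\eps)\kappa$ or $v_H\le(\ga-\eps)\kappa$.
\end{theorem}
\noindent
(The graph $G'$ in (a) need not be typical in any way. The hypothesis on its number of edges can be dropped when $\ga=0$; see Section~\ref{Discussion}.)

For instance, $G_{n,p}$ with $p=n^{-1/2}$ is the unique sparsest $n$-vertex graph with its parities of counts of connected graphs having up to about $3\ell$ edges and $3\ell/2$ vertices. With $2.99\ell$ edges, or with $1.49\ell$ vertices, the integer counts themselves do not suffice.

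The value of $\kappa$ is the one suggested by entropy. It takes $n^{2-\ga+o(1)}$ bits to describe $\GG$, and about $n^{(1-\ga)d/\ell}$ connected graphs with $d$ edges are sparse enough to occur in it. Part (b) is this counting bound, and the content of the theorem is that the bound is attained.

\medskip
Theorem \ref{MT} also settles a reconstruction problem in which no modulus appears. The \emph{$k$-deck} of a graph is the multiset of isomorphism types of its induced $k$-vertex subgraphs, and its \emph{$k$-edge deck} is that of its spanning subgraphs with $k$ edges. By double counting \cite{Kelly}, these are equivalent to the counts $N(G,H)$ with $v_H\le k$ and with $e_H\le k$ respectively. So we have the following.

\begin{corollary}\label{Cor}
Let $\GG$ be as in Theorem \ref{MT}. W.h.p.\ the least $k$ for which $\GG$ is determined by its $k$-edge deck is $(1+o(1))\kappa$. If $\ga>0$, then w.h.p.\ the least $k$ for which it is determined by its $k$-deck is
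\[
(1+o(1))\,\frac{\ga(2-\ga)}{1-\ga}\,\frac{\log n}{\log\log n}.
\]
\end{corollary}

The first assertion gives the degree of the $S_n$-invariant polynomials needed to separate $\GG$ from all other graphs (see \cite{gu} for this point of view). For almost all graphs this degree is $(2+o(1))\ell$.

The closest earlier results concern exact counts and $p=1/2$. M\"uller \cite{Muller} showed that almost every graph is determined by its $(1/2+o(1))n$-deck, and Farhadian \cite{Far} that the $3\log_2n$-deck is enough; see \cite{kw} for a survey. Farhadian's argument uses subgraphs that occur only once in $\GG$. Ours extracts the information from graphs that occur in great numbers.

\medskip
One may also ask how long Theorem \ref{Told} itself survives. For fixed $p$ the answer is exactly half as long. Let $\cc_d$ be the set of (isomorphism types of) connected graphs with at most $d$ edges, and let $\xi_d(G)=(N(G,H)\bmod q)_{H\in\cc_d}$.

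\begin{theorem}\label{Tequi}
Fix $p\in(0,1/2]$ and $\eps>0$. If $d\le(1-\eps)\ell$, then $\xi_d(G_{n,p})$ is $o(1)$-close to uniform on $\ZZ_q^{\cc_d}$. If $d\ge(1+\eps)\ell$, then only an $o(1)$ fraction of $\ZZ_q^{\cc_d}$ has the form $\xi_d(G)$ with $v_G=n$.
\end{theorem}

The proof of Theorem \ref{MT}(a) gives each vertex a signature, consisting of the residues of polynomially many rooted subgraph counts. (Rooted counts serve as signatures in work on graph matching \cite{bclss}.) The two-step exposure of \cite{dkr}, applied to a packing of copies with no short circuits, shows that the signatures of all $n$ vertices are jointly uniform. Gluing at the root, as in \cite{kk} and \cite{Lovasz}, expresses their low-degree moments through unrooted counts. We then show that $n^{1+\eps}$ moments determine the set of signatures, which identifies the vertices. A further $n^{1-\ga+\eps}$ residues per vertex determine the neighborhoods.

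\section{Proofs}\label{Proofs}

\subsection{Two lemmas}

Let $\omega=e^{2\pi i/q}$. By Fourier inversion, the distance from uniform of a random $\xi\in\ZZ_q^k$ is at most $\sum_{c\ne0}|\E\,\omega^{c\cdot\xi}|$. Our first lemma is the generalized inner product bound of \cite{bns}, in the form used in \cite{kk,dkr}. We include the proof because we need the dependence on the degree.

\begin{lemma}\label{gip}
Let $z_{gi}$ ($g\in[r]$, $i\in[d]$) be independent and uniform on $\{0,1\}$, and let $Q=\sum_ga_g\prod_iz_{gi}+Q'$ be a polynomial over $\ZZ_q$ with $\deg Q'<d$. If $s$ of the $a_g$ are nonzero, then $|\E\,\omega^Q|\le\exp[-s4^{-d}q^{-2}]$.
\end{lemma}

\begin{proof}
Each monomial of $Q'$ misses one of the $d$ blocks $(z_{gi})_{g\in[r]}$. Applying Cauchy--Schwarz once for each block gives, with $z'$ an independent copy of $z$,
\[
|\E\,\omega^Q|^{2^d}\le\E\,\omega^{\sum_ga_g\prod_i(z_{gi}-z'_{gi})}
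=\prod_g\bigl(1-2^{-d}(1-\cos(2\pi a_g/q))\bigr).
\]
Now use $1-\cos(2\pi a/q)\ge q^{-2}$ for $a\not\equiv0$.
\end{proof}

The second lemma concerns recovery of random points from their moments. This is the syndrome decoding problem for Reed--Muller codes \cite{asw,ssv,kp}. The result of Abbe, Shpilka and Wigderson \cite{asw} would require degree $2t+1$ in (ii), and that factor of 2 would cost us the sharp constant when $\ga>0$.

\begin{lemma}\label{moments}
Fix a finite field $\FF=\FF_q$ and an integer $t\ge1$. Suppose $n\to\infty$ and $n=o(m^t)$, and let $x_1,\ldots,x_n$ be independent and uniform in $\FF^m$. Then w.h.p.

\smallskip\noindent
{\rm (i)} every function $[n]\to\FF$ has the form $i\mapsto P(x_i)$ for a polynomial $P$ of degree at most $t$;

\smallskip\noindent
{\rm (ii)} if $x'_1,\ldots,x'_n\in\FF^m$ satisfy $\sum_iP(x_i')=\sum_iP(x_i)$ for all $P$ of degree at most $t+3$, then $(x'_i)$ is a rearrangement of $(x_i)$.
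\end{lemma}

\begin{proof}
Put $C=2(t+2)$, $K=2(t+1)(2C+3)$ and $D=\lfloor m/(t+1+K)\rfloor$. For large $n$ we have $n<(D/2)^t$, so $\log n=o(D)$. Write $x_i=(u_i,y_i)$, where $u_i=(u_i^1,\ldots,u_i^{t+1})$ consists of $t+1$ blocks of length $D$, and $y_i$ has length at least $KD$. For $u\in\FF^{(t+1)D}$ let
\[
\phi_s(u)=(1,u)^{\otimes s},\qquad \tau(u)=u^1\otimes\cdots\otimes u^t .
\]
The coordinates of $\phi_s(u)$ are the monomials of degree at most $s$. We first show that w.h.p.\ three statements hold.

\medskip\noindent
(A) \emph{The vectors $\tau(u_i)$ are linearly independent.}

\smallskip
With $h=D/2$, we claim that a subspace $W$ of dimension less than $h^t$ contains $\tau(u)$, for uniform $u$, with probability at most $tq^{-h}$. (Compare \cite{bhhkk}.) This is clear for $t=1$. In general, call $y\in\FF^D$ heavy if $W_y=\{w:w\otimes y\in W\}$ has dimension at least $h^{t-1}$. For linearly independent $y$'s the spaces $W_y\otimes y$ form a direct sum in $W$, so the heavy vectors span a space of dimension less than $h$. Thus $u^t$ is heavy with probability at most $q^{-h}$, and if it is not, then induction applies to $W_{u^t}$.

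So (A) fails with probability at most $ntq^{-h}=o(1)$. Note that (A) implies (i), and also the independence of the $\phi_s(u_i)$ for each $s\ge t$.

\medskip\noindent
(B) \emph{If $\sum_i\lambda_i\phi_{t+1}(u_i)$ lies in the span of $k$ vectors of the form $\phi_{t+1}(z)$, then at most $Ck$ of the $\lambda_i$ are nonzero.}

\smallskip
Condition on the first $t$ blocks of all the $u_i$, assuming (A), and fix $\lambda$ with $w\ge1$ nonzero entries. The vector $\sum_i\lambda_i\tau(u_i)\otimes u_i^{t+1}$ is a coordinate projection of $\sum_i\lambda_i\phi_{t+1}(u_i)$, and is uniform on a set of size $q^{Dw}$. The number of linear combinations of at most $w/C$ vectors $\phi_{t+1}(z)$ is at most $q^{(t+2)Dw/C}=q^{Dw/2}$. So the failure probability is at most $\sum_{w\ge1}(qn)^wq^{-Dw/2}=o(1)$.

\medskip
From now on $W$ is the span of all the $\phi_{t+2}(u_i)$. For $T\subseteq[n]$ of size $s\ge1$ and $z_1,\ldots,z_s\in\FF^{(t+1)D}$, let $U$ be the span of the $\phi_{t+2}(z_h)$ and the $\phi_{t+2}(u_i)$ with $i\notin T$. Put $\rho=\dim(U+W)-\dim U$.

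\medskip\noindent
(C) \emph{For all $T$ and $z_1,\ldots,z_s$, if $\sum_iy_{il}\,\phi_{t+2}(u_i)\in U$ for every coordinate $l$, then $\rho\le s/(2C+3)$.}

\smallskip
Condition on the $u_i$. For given $T$ and $z_1,\ldots,z_s$, the hypothesis has probability at most $q^{-\rho KD}$. When $\rho>s/(2C+3)$ this is at most $q^{-2(t+1)Ds}$. There are at most $n^sq^{(t+1)Ds}$ choices of $T$ and the $z_h$, and the sum over $s$ is $o(1)$.

\medskip
We now deduce (ii) from (A)--(C). Write $x'_i=(u'_i,y'_i)$, and let $T$ be the set of $i$ for which $u_i$ is not among $u'_1,\ldots,u'_n$. Suppose $s=|T|\ge1$. The $u_i$ are distinct, so the list $(u'_i)$ consists of the $u_i$ with $i\notin T$ and $s$ further points $z_1,\ldots,z_s$. Define $U$ and $\rho$ accordingly. Equality of moments gives
\begin{equation}\label{mom}
\sum_iy_{il}\,\phi_{t+2}(u_i)=\sum_iy'_{il}\,\phi_{t+2}(u'_i)\qquad\text{for all }l.
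\end{equation}
The right side is in $U$, so $\rho\le s/(2C+3)$ by (C). Since $\dim U\le n=\dim W$, there is a set $B\subseteq\{z_1,\ldots,z_s\}$ of size at most $\rho$ with
\[
U\subseteq W+\langle\phi_{t+2}(B)\rangle.
\]

Consider the space of those $\lambda\in\FF^n$ with $\sum_i\lambda_i\phi_{t+1}(u_i)\in\langle\phi_{t+1}(B)\rangle$, and let $I$ be the union of their supports. A random member of this space has expected support size at least $|I|/2$, so $|I|\le2C\rho$ by (B).

Take any $z=z_h$ and write
\[
\phi_{t+2}(z)=\sum_i\lambda_i\phi_{t+2}(u_i)+\sum_{b\in B}\mu_b\phi_{t+2}(b).
\]
Suppose $\lambda_i\ne0$ and $i\notin I$. By the definition of $I$, some linear functional $\chi$ is 1 on $\phi_{t+1}(u_i)$ and 0 on $\phi_{t+1}(B)$ and on the other $\phi_{t+1}(u_{i'})$. Applying $\chi\otimes\mathrm{id}$ to the last display gives
\[
\chi(\phi_{t+1}(z))\,(1,z)=\lambda_i\,(1,u_i).
\]
Hence $z=u_i$, and so $i\notin T$. It follows that $U$ lies in the span of $\phi_{t+2}(B)$ and the $\phi_{t+2}(u_i)$ with $i\in I$ or $i\notin T$. But then
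\[
n\le\dim(U+W)=\dim U+\rho\le n-s+(2C+2)\rho<n,
\]
a contradiction.

So $T=\emptyset$, and after reordering, $u'_i=u_i$ for all $i$. Then \eqref{mom} and (A) give $y'_i=y_i$.
\end{proof}

\subsection{Rooted counts}

In this subsection and the next $q$ is prime and $\FF=\FF_q$. This is no loss for Theorem \ref{MT}(a), since $q$ may be replaced by a prime factor.

Fix a small $\eta>0$. Choose a rational $\theta=1+\beta>1$ slightly less than $1/\ga$ (or large, if $\ga=0$). Then choose a large integer $L$, with $\beta L$ an integer, so that $\gamma:=1-\ga\theta$ and $\beta':=\beta-2/L$ are positive and
\[
\frac1{\beta'}\le\frac{\ga+\eta}{1-\ga},\qquad \frac\theta{\beta'}\le\frac{1+\eta}{1-\ga}.
\]
Put $\delta=\min\{1/(8L^2),\,\gamma/(16\theta)\}$. It will be important that these constants do not depend on the parameter $a$ below.

\begin{proposition}\label{family}
For each fixed $a>0$ and large $n$ there is a set $\h_a$ of $\lceil n^a\rceil$ pairwise nonisomorphic graphs, all with the same numbers $j+1$ of vertices and $d$ of edges, where
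\begin{equation}\label{sizes}
j\le a\,\frac{\ga+\eta}{1-\ga}\,\ell,\qquad d\le a\,\frac{1+\eta}{1-\ga}\,\ell .
\end{equation}
Each $H\in\h_a$ has the following properties.

\smallskip\noindent
{\rm (i)} It is 2-connected and has a unique vertex of maximum degree, its \emph{root}. Every vertex is within distance $L$ of the root.

\smallskip\noindent
{\rm (ii)} Each subgraph with $v\ge2$ vertices and $e$ edges has $e\le2\theta(v-1)$ and $v-\ga e\ge1+\gamma(v-1)/2$.
\end{proposition}

\begin{proof}
Let $j\equiv1\pmod L$ be as large as possible with $j\le a\ell/\beta'$. Set $w_i=\lceil\beta i\rceil-\lceil\beta(i-1)\rceil$. Then $w_i\ge1$ when $i\equiv1\pmod L$, and $\sum_{i\in J}w_i\le\beta|J|+1$ for any interval $J$.

Start with a path $u_1\cdots u_j$ and a root $u_0$ joined to each $u_i$ with $i\equiv1\pmod L$. Let $i_0=\lfloor j/\log j\rfloor$ and $g=\lceil2/\gamma\rceil$. For each $i>i_0$ we add $w_i$ chords from $u_i$ to $\{u_1,\ldots,u_{i_0}\}$, or $w_i-1$ chords if $u_i$ is joined to $u_0$. Chords are added one at a time. The target of a chord must so far have received fewer than $\log^2j$ chords, and must be at distance at least $g$ from $u_i$ in the current graph minus $u_0$. These rules exclude $O(j/\log^2j)$ and $(\log j)^{O(1)}$ targets respectively, so there are always at least $i_0/2$ choices.

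The resulting graph $H$ satisfies (i), since it has a Hamilton cycle and $u_0$ is its only vertex of degree greater than $\log^3j$. Its number $d$ of edges does not depend on the choices and is at most $\theta j$, which gives \eqref{sizes}.

There are $(\beta-1/L-o(1))j$ chords. A labeled graph arises from at most $e^{O(j)}$ sequences of choices. An isomorphism type accounts for at most $j(\log j)^{3j}$ labeled graphs, since the labeling is given by a Hamilton path of $H-u_0$. So the number of types is at least $j^{(\beta-1/L-o(1))j}$, which exceeds $n^a$.

For (ii), let $S$ be the vertex set of the subgraph, and suppose $S'=S\setminus\{u_0\}$ consists of $r$ maximal subpaths of $u_1\cdots u_j$. Charging each edge not on the path to its end of larger index, we get
\[
e\le(|S'|-r)+(\beta|S'|+r)=\theta|S'|.
\]
If $u_0\in S$, this gives $e\le\theta(v-1)$. The same bound holds if $u_0\notin S$ and $v\le g$, since $H-u_0$ has no cycle of length at most $g$. In both cases $v-\ga e\ge1+\gamma(v-1)$. In the remaining case $e\le\theta v$, and $v-\ga e\ge\gamma v\ge1+\gamma v/2$.
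\end{proof}

As in \cite{dkr}, we obtain $\GG$ from $\GG^*=G_{n,2p}$ by keeping each edge with probability $1/2$. Vertex-disjoint copies, which are used there, can supply fewer than $n$ bits of randomness. We need more than that, so our copies must overlap, and we have to prevent them from forming further copies.

\begin{proposition}\label{pack}
For fixed $a>0$, w.h.p.\ $\GG^*$ contains, for each $H\in\h_a$, a family $\eee_H$ of edge-disjoint copies of $H$ such that

\smallskip\noindent
{\rm (i)} each vertex is the root of at least $n^\delta$ members of $\eee_H$;

\smallskip\noindent
{\rm (ii)} every copy of a graph from $\h_a$ in the union of $\eee_H$ is a member of $\eee_H$.
\end{proposition}

\begin{proof}
It suffices to show that the failure probability for a given $H$ is $n^{-\omega(1)}$. Let $M=\lceil n^{2\delta}\rceil$ and $p_1=p/M$. We may assume that $\GG^*$ contains the union of $M$ independent copies of $G_{n,p_1}$, which we call layers. Put $r=\lfloor n/(2j+2)\rfloor$.

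We first check that each layer contains $r$ vertex-disjoint copies of $H$. In a given set of $\lceil n/2\rceil$ vertices choose disjoint classes of size $r$, one for each vertex of $H$, and consider the copies that send each vertex to its own class. By Janson's inequality \cite[Theorem 2.18]{JLR}, the probability that a given layer has none of these is at most $e^{-1/\Sigma}$, where
\[
\Sigma=\sum_{S\subseteq V(H),\ e(S)\ge1}r^{-|S|}p_1^{-e(S)}.
\]
For $v=|S|$, Proposition \ref{family}(ii) gives
\[
\log_n\bigl(r^{v}p_1^{e(S)}\bigr)\ge1+(v-1)(\gamma/2-4\theta\delta-o(1))\ge1+\gamma/5.
\]
There are $n^{o(1)}$ sets $S$, so $1/\Sigma\ge n^{1+\gamma/6}$. Thus, with probability $1-n^{-\omega(1)}$, every set of $\lceil n/2\rceil$ vertices contains a copy of $H$ in every layer, and $r$ disjoint copies can be chosen greedily.

Let $rH$ be the disjoint union of $r$ copies of $H$. Condition on each layer containing $rH$, and choose in each layer, independently, a uniformly random embedding of $rH$. By symmetry these embeddings are independent uniformly random injections $V(rH)\to[n]$.

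A \emph{short circuit} is a cyclic sequence of between 2 and $2L+1$ of the chosen copies, together with distinct vertices, one in the intersection of each two consecutive copies. (The copies are distinct as indexed by layer and component.) Keep a copy from layer $i$ if it is in no short circuit formed from layers $1,\ldots,i$, and let $\eee_H$ consist of the copies kept. Then $\eee_H$ has no short circuit. In particular its members are edge-disjoint.

For (i), fix a vertex $v$ and condition on the embeddings in the layers before $i$. With probability $r/n\ge1/(3j)$, $v$ is the root of a copy in layer $i$. Condition on this, and on the component of $rH$ involved, and call the copy $X$. Say that two vertices are \emph{close} if they are joined by a chain of at most $2L$ copies from earlier layers. A vertex is close to at most $R=(2M(j+1))^{2L}$ others.

Suppose $X$ is not kept, and consider a short circuit responsible for this. Its copies from layer $i$ are disjoint, so no two are consecutive; call them $X=X_1,\ldots,X_s$, where $s\le L$. Each has distinct entry and exit vertices, and the exit of $X_h$ is close to the entry of $X_{h+1}$, cyclically. There are at most $r^{s-1}(j+1)^{2s}$ choices for the preimages of these $2s$ vertices in $rH$. For each choice, the $s$ disjoint pairs are all mapped to close pairs with probability at most $(2R/n)^s$. So $X$ is discarded with probability at most
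\[
\sum_{s\le L}r^{s-1}(j+1)^{2s}(2R/n)^s\le n^{-1+4L^2\delta+o(1)}=o(1).
\]
Thus each layer, whatever the earlier ones are, contributes a member of $\eee_H$ rooted at $v$ with probability at least $1/(6j)$. Since $M/j=n^{2\delta-o(1)}$, (i) follows from the Chernoff bound and a union bound over $v$.

For (ii), note that any cycle of length at most $2L+1$ in the union of $\eee_H$ lies in a single member. Otherwise the members it passes through would contain a short circuit. Now let $Y$ be a copy of some graph from $\h_a$ in the union. The fundamental cycles of a breadth-first tree from the root of $Y$ have length at most $2L+1$, and every cycle $Z$ of $Y$ is a sum of these mod 2. So the edges of $Z$ in any one member of $\eee_H$ form a subgraph with all degrees even, and must be all or none of $Z$. Any two edges of $Y$ lie on a common cycle, so $Y$ lies in one member. Having $d$ edges, it equals that member.
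\end{proof}

For $H\in\h_a$ and a vertex $v$ of a graph $G$, let $f_H(v)\in\FF$ be the number, mod $q$, of copies of $H$ in $G$ whose root is $v$. Put $f^a(v)=(f_H(v))_{H\in\h_a}$.

\begin{proposition}\label{sig}
Fix $a>0$ and take $G=\GG$.

\smallskip\noindent
{\rm (i)} If $a\le\delta/3$, then $(f^a(v))_{v\in[n]}$ is $o(1)$-close to uniform on $\FF^{[n]\times\h_a}$.

\smallskip\noindent
{\rm (ii)} W.h.p., for every set of at most $n^a/\log^2n$ vertices $v$, the vectors $f^a(v)$ are linearly independent.
\end{proposition}

\begin{proof}
Condition on a $\GG^*$ satisfying Proposition \ref{pack}. For nonzero $c\in\FF^{[n]\times\h_a}$, let $w(c)=\max_H|\{v:c_{vH}\ne0\}|$ and $Q_c=\sum_{v,H}c_{vH}f_H(v)$. We claim that
\begin{equation}\label{bias}
|\E\,\omega^{Q_c}|\le\exp[-w(c)n^{\delta/2}].
\end{equation}
Choose $H$ attaining $w(c)$, and condition also on the edges of $\GG$ outside the union of $\eee_H$. Then $Q_c$ is a polynomial of degree at most $d$ in the indicators of the remaining edges. By Proposition \ref{pack}, its monomials of degree $d$ correspond to members of $\eee_H$, a member rooted at $v$ having coefficient $c_{vH}$. At least $w(c)n^\delta$ of these coefficients are nonzero. Since $4^d=n^{o(1)}$, Lemma \ref{gip} gives \eqref{bias}.

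At most $(qn)^{w|\h_a|}$ arrays $c$ have $w(c)=w$. If $a\le\delta/3$, the sum of the bounds \eqref{bias} over all $c\ne0$ is therefore $o(1)$, which proves (i).

For (ii), fix $\lambda\in\FF^n$ with $w\ge1$ nonzero entries. Averaging over the arrays $c_{vH}=\lambda_v\mu_H$, with $\mu$ uniform in $\FF^{\h_a}$, and using \eqref{bias} when $\mu\ne0$, we get
\[
\Pr\Bigl(\sum_v\lambda_vf^a(v)=0\Bigr)\le q^{-|\h_a|}+\exp[-wn^{\delta/2}].
\]
There are at most $(qn)^w$ such $\lambda$, and the sum over $w\le n^a/\log^2n$ is $o(1)$.
\end{proof}

\subsection{Reconstruction}

We will use the following gluing identity. For any rooted graphs $H_1,\ldots,H_s$ from the families above, the sum $\sum_v\prod_if_{H_i}(v)$ counts tuples of copies with a common root. Sorting the tuples by their union gives, for every graph $G$,
\begin{equation}\label{glue}
\sum_v\prod_{i=1}^sf_{H_i}(v)\equiv\sum_Fc_F\,N(G,F)\pmod q.
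\end{equation}
Here $c_F$ is the number of such tuples in $F$ whose union is all of $F$, and does not depend on $G$. Each $F$ that occurs is connected, with $e_F\le\sum e_{H_i}$ and $v_F\le1+\sum(v_{H_i}-1)$. The same holds with one factor $f_H(v)$ replaced by $\sum_{u\sim v}f_H(u)$, at the cost of one more edge and one more vertex.

\begin{proof}[Proof of Theorem \ref{MT}(a)]
Take $\eta$ small in terms of $\eps$ and $\ga$, and put
\[
a=\min\{\delta/3,\eta\},\qquad t=\lfloor1/a\rfloor+1,\qquad b=1-\ga+\eta.
\]
For vertices $v$ of $\GG$ write $x(v)=f^a(v)$ and $\psi(v)=f^b(v)$, and let $\Delta$ be the maximum degree of $\GG$.

Since $at>1$, Proposition \ref{sig}(i) shows that w.h.p.\ the points $x(v)$ satisfy both conclusions of Lemma \ref{moments}. W.h.p.\ $\Delta\le2np=n^{1-\ga+o(1)}$. So by Proposition \ref{sig}(ii), w.h.p.\ any $2\Delta$ or fewer of the $\psi(v)$ are linearly independent. We assume all this, and the rest of the argument is deterministic.

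Let $G'$ be as in the theorem, and let $x'$, $\psi'$ be its vectors of rooted counts. Consider the sums
\begin{align}
&\textstyle\sum_vP(x(v)), &&\deg P\le t+3,\label{S1}\\
&\textstyle\sum_vP(x(v))\,\psi(v), &&\deg P\le t,\label{S2}\\
&\textstyle\sum_vP(x(v))\sum_{u\sim v}\psi(u), &&\deg P\le t.\label{S3}
\end{align}
Both $a(t+3)$ and $at+b$ are at most $2-\ga+4\eta$. By \eqref{sizes} and \eqref{glue}, each coordinate of each sum is a fixed linear combination of $n$ and of counts of connected graphs $F$ with
\[
e_F\le(2-\ga+4\eta)\frac{1+\eta}{1-\ga}\,\ell+1,\qquad
v_F\le(2-\ga+4\eta)\frac{\ga+\eta}{1-\ga}\,\ell+2.
\]
For small $\eta$ these graphs are in the range of the theorem, so each sum has the same value for $G'$ as for $\GG$.

By \eqref{S1} and Lemma \ref{moments}(ii), we may label the vertices of $G'$ by $[n]$ so that $x'(v)=x(v)$ for all $v$. By Lemma \ref{moments}(i), we may then choose $P$ in \eqref{S2} and \eqref{S3} to select any single vertex. From \eqref{S2} we get $\psi'=\psi$. From \eqref{S3} we then get, for every $v$,
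\[
\sum_{u:\ uv\in G'}\psi(u)=\sum_{u:\ uv\in\GG}\psi(u).
\]
If the two neighborhoods of $v$ differ, this is a nontrivial linear relation supported on their symmetric difference. That set must have more than $2\Delta$ elements, so the degree of $v$ in $G'$ exceeds $\Delta$. Thus each vertex has either the same neighborhood in the two graphs or strictly larger degree in $G'$. Since $e_{G'}\le e_\GG$, we conclude that $G'=\GG$.
\end{proof}

\subsection{Counting}

The cycle rank of a connected graph $H$ is $s=e_H-v_H+1$. Choosing a spanning tree and then $s$ more edges, we see that the number of connected graphs with at most $k$ vertices and cycle rank $s$ is at most $4^kk^{2s}/s!\le(4e)^kk^s$. Hence, for $k,s=O(\ell)$, the number with at most $k$ vertices and cycle rank at most $s$ is at most
\begin{equation}\label{count}
n^{s/\ell+o(1)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{MT}(b)]
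Call the list of counts in (b) the \emph{profile} of a graph. Among $n$-vertex graphs it is determined by its entries for connected $H$. Indeed, if $H$ is the disjoint union of $H_1$ and $H_2$, then $N(G,H_1)N(G,H_2)$ is a positive multiple of $N(G,H)$ plus a fixed combination of counts of graphs with fewer vertices and no more edges. So we may use induction on $v_H$.

If $\ga>0$, fix $\theta'$ slightly greater than $1/\ga$. Call an $n$-vertex graph \emph{typical} if it has at least $n^2p/4$ edges and, when $\ga>0$, each of its subgraphs on $v\le\log n$ vertices has at most $\theta'v$ edges. Then $\GG$ is w.h.p.\ typical, since the second condition fails with probability at most $\sum_{1\le v\le\log n}(n(evp)^{\theta'})^v=o(1)$.

A connected $H$ in the range of (b) has at most $\kappa+1$ vertices. If it occurs in a typical graph and $\ga>0$, its cycle rank $s$ satisfies
\[
s\le(1-1/\theta')e_H+1\qquad\text{and}\qquad s\le(\theta'-1)v_H+1.
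\]
If $\ga=0$ we use $s\le e_H$. In either case, with $\theta'$ close enough to $1/\ga$, we have $s\le(2-\ga-\sigma)\ell$ for some fixed $\sigma>0$. By \eqref{count} there are at most $n^{2-\ga-\sigma+o(1)}$ such $H$, and each has at most $n^{\kappa+1}$ copies. So typical graphs have at most $\exp[n^{2-\ga-\sigma/2}]$ profiles, and at most this many typical isomorphism types are determined by their profiles.

Each typical type has probability at most $n!\,2^{-n^2p/4}=\exp[-n^{2-\ga+o(1)}]$. So w.h.p.\ $\GG$ is not determined by its profile, which includes its number of edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tequi}]
The first assertion is the argument of \cite{kk,dkr} with the constants tracked. Given $0\ne c\in\ZZ_q^{\cc_d}$, choose $H$ with the most edges subject to $c_H\ne0$, and fix $\lfloor n/(d+1)\rfloor$ vertex-disjoint copies of $H$ in $K_n$. These lie in $\GG^*$ independently, each with probability at least $(2p)^d=n^{-o(1)}$. So with probability $1-\exp[-n^{1-o(1)}]$, at least $n^{1-o(1)}$ of them do.

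Condition on $\GG^*$ and on the edges of $\GG$ outside those copies. By connectivity, the monomials of top degree in $c\cdot\xi_d(\GG)$ correspond to the copies themselves. Lemma \ref{gip} now gives $|\E\,\omega^{c\cdot\xi_d(\GG)}|\le\exp[-n^{1-o(1)}]$, uniformly in $c$. This suffices, since $|\cc_d|\le n^{1-\eps+o(1)}$ by \eqref{count}.

For the second assertion we may take $q$ prime. Apply Proposition \ref{family} with $\ga=0$ and $a=\eta$ small, and put $m=|\h_a|$ and $t=\lfloor1/a\rfloor+2$. Then $1+a<at\le1+2a$. For each $t$-subset $S$ of $\h_a$ let
\[
\Sigma_S=\sum_v\prod_{H\in S}f_H(v).
\]
By \eqref{sizes} and \eqref{glue}, $\Sigma_S$ is a fixed linear form in $\xi_d(G)$.

These $\binom mt$ forms are linearly independent. To see this, let $F_S$ be obtained from disjoint copies of the members of $S$ by identifying their roots. A copy of a graph from $\h_a$ in $F_S$ is 2-connected, so it lies in a block, and having the same number of edges, it is that block. Hence the coefficient of $N(G,F_S)$ in $\Sigma_{S'}$ is 1 if $S'=S$ and 0 otherwise.

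On the other hand, the values of all the forms are determined by the $nm$ residues $f_H(v)$. So the fraction of vectors attained by $n$-vertex graphs is at most $q^{nm-\binom mt}$. This is $o(1)$ because $at>1+a$.
\end{proof}

\section{Discussion}\label{Discussion}

If $\kappa$ is replaced by $2\ell/(1-\ga)$, which changes nothing when $\ga=0$, two improvements are available. Take $b=1+\eta$ in the proof of Theorem \ref{MT}(a). Then all $n$ of the vectors $\psi(v)$ are independent, so the hypothesis $e_{G'}\le e_\GG$ is no longer needed.

Moreover, $\GG$ can then be found from the residues in polynomial time, by the usual simultaneous diagonalization method for tensor decomposition (cf.\ \cite{kp}). Let $\Psi$ have rows $\psi(v)$, let $A$ be the adjacency matrix, and for $H\in\h_a$ let $\Lambda_H={\rm diag}(f_H(v))$. By \eqref{glue} the residues give $\Psi^T\Psi$, $\Psi^TA\Psi$ and each $\Psi^T\Lambda_H\Psi$. The coefficients can be found by brute force, since $k^k=n^{O(1)}$ for $k=O(\ell)$. Restricting to a column basis of $\Psi^T\Psi$, we may assume $\Psi$ is invertible. Since the $x(v)$ are distinct, the common eigenvectors of the matrices $\Psi^{-1}\Lambda_H\Psi$ are the columns of $\Psi^{-1}$, up to order and scaling. Together with $\Psi^TA\Psi$, these give the zero pattern of $A$.

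For $\ga>0$ we do not know whether an efficient algorithm exists between $\kappa$ and $2\ell/(1-\ga)$. Lemma \ref{moments}, which closes that gap, is purely existential.

\medskip
Our results have some other limits. When $\ga=0$, Theorem \ref{MT} is sharp for the number of edges, but about the number of vertices it says only that $o(\ell)$ is enough. The method gives nothing for $p=n^{-1+o(1)}$, where it relies on having $4^d=n^{o(1)}$ and a polynomial amount of slack. Finally, since our counted graphs grow with $n$, nothing here bears on the question of Kolaitis and Kopparty \cite{kk} about convergence laws for quantifiers with composite moduli.

\begin{thebibliography}{99}

\bibitem{asw} E. Abbe, A. Shpilka and A. Wigderson, Reed--Muller codes for random erasures and errors, arXiv:1411.4590.

\bibitem{bns} L. Babai, N. Nisan and M. Szegedy, Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs, {\em J. Comput. System Sci.} {\bf 45} (1992), 204--232.

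\bibitem{bclss} B. Barak, C.-N. Chou, Z. Lei, T. Schramm and Y. Sheng, (Nearly) efficient algorithms for the graph matching problem on correlated random graphs, in {\em Proc. NeurIPS}, 2019.

\bibitem{bhhkk} A. Bhrushundi, P. Harsha, P. Hatami, S. Kopparty and M. Kumar, On multilinear forms: bias, correlation, and tensor rank, in {\em Proc. APPROX/RANDOM}, 2020.

\bibitem{dkr} B. DeMarco, J. Kahn and A. Redlich, Modular statistics for subgraph counts in sparse random graphs, arXiv:1402.2264.

\bibitem{Far} A. Farhadian, Almost every $n$-vertex graph is determined by its $3\log_2n$-vertex subgraphs, arXiv:1805.05387.

\bibitem{gu} J. A. Grochow and J. Urisman, Geometric complexity theory and graph isomorphism, arXiv:2606.26244.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, {\em Random Graphs}, Wiley, 2000.

\bibitem{Kelly} P. J. Kelly, A congruence theorem for trees, {\em Pacific J. Math.} {\bf 7} (1957), 961--968.

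\bibitem{kk} P. G. Kolaitis and S. Kopparty, Random graphs and the parity quantifier, {\em J. ACM} {\bf 60} (2013), Article 37.

\bibitem{kp} S. Kopparty and A. Potukuchi, Syndrome decoding of Reed--Muller codes and tensor decomposition over finite fields, arXiv:1712.06039.

\bibitem{kw} A. V. Kostochka and D. B. West, On reconstruction of graphs from the multiset of subgraphs obtained by deleting $\ell$ vertices, arXiv:2004.05527.

\bibitem{Lovasz} L. Lov\'asz, {\em Large Networks and Graph Limits}, Amer. Math. Soc., 2012.

\bibitem{Muller} V. M\"uller, Probabilistic reconstruction from subgraphs, {\em Comment. Math. Univ. Carolinae} {\bf 17} (1976), 709--719.

\bibitem{ssv} R. Saptharishi, A. Shpilka and B. L. Volk, Efficiently decoding Reed--Muller codes from random errors, arXiv:1503.09092.

\end{thebibliography}
\end{document}
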